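\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\nopagebreak\hfill$\Box$\par\medskip}
\newcommand{\rem}{\refstepcounter{theorem}\noindent{\bf Remark \thetheorem\ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\res}{\operatorname{res}}

\title{\bf The Fixed Point Theorems of Schauder and Smith}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Two classical theorems produce fixed points in a compact convex set. By the theorem of Schauder and Tychonoff every continuous self-map has one, and by Smith's theorem so does every action of a finite $p$-group. Neither says whether a map and a group that commute must have a fixed point in common. N.~Monod, O.~Tamuz and L.~Teryoshin, studying the groups that fix a point whenever they act on a compact convex set, proved that a homeomorphism does share a fixed point with a commuting group of prime order ([MTT]).

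Here we find all the groups, discrete or compact Lie, for which this equivariant form of Schauder's theorem is true. They are the locally finite $p$-groups and the compact Lie groups whose identity component is a torus of prime power index (Theorem \ref{main}). The positive half comes from a divisibility theorem that holds for {\em every} action of a compact Lie group on an absolute neighborhood retract: the fixed point index of an equivariant map is an integer combination of the Euler characteristics of the orbits that it fixes pointwise (Theorem \ref{index}). This was known under regularity assumptions on the action. We remove them by means of the Segal conjecture.

It follows that for a finite group $G$, abelian or not, $\Z\times G$ can act on the Hilbert cube without fixed points exactly when the order of $G$ is not a prime power. We also decide which infinite finitely generated nilpotent groups can do so. Some semidirect products remain undecided (Remark \ref{open}).

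\section{The Fixed-Point Property}

A {\em compact convex set} will mean a nonempty compact convex subset of a Hausdorff locally convex space. Groups act by homeomorphisms, which need not be affine, and actions of Lie groups are jointly continuous. We write $K^G$ for the set of points of $K$ fixed by $G$.

\begin{defn}
A group $G$ has the {\em fixed-point property} if $K^G\neq\emptyset$ for every action of $G$ on a compact convex set $K$. It satisfies the {\em equivariant Schauder theorem} if, for every such action, each continuous $G$-map $f:K\to K$ fixes a point of $K^G$.
\end{defn}

The first notion is the subject of [MTT]. If $G$ satisfies the equivariant Schauder theorem, then clearly $\Z\times G$ has the fixed-point property. We will need the following general facts, for which we claim no originality. The argument for (b) is the harmonic function argument used for Tychonoff groups (see [Gr]).

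\begin{lemma}\label{basic}
(a) Among discrete groups, the fixed-point property passes to quotients and to subgroups. A group has it if all its finitely generated subgroups do.

(b) A torsion group with the fixed-point property is locally finite.
\end{lemma}

\pf (a) The case of quotients is clear, and the last assertion follows from compactness. If a subgroup $H\subset G$ acts on $K$, then $G$ acts by right translation on the set of maps $u:G\to K$ with $u(hx)=h\,u(x)$ for $h\in H$. Evaluation at coset representatives identifies this set with a product of copies of $K$, which is compact and convex. Its $G$-fixed points are the constant maps into $K^H$.

(b) By (a), it is enough to find an action without fixed points when $G$ is an infinite torsion group with a finite symmetric generating set $S$. For $h:G\to\R$ put $Mh(x)=|S|^{-1}\sum_{s\in S}h(xs)$. A positive function with $Mh\le 2h$ satisfies $h(xs)\le 2|S|\,h(x)$ for all $x$ and $s$, so such functions with $h(1)=1$ form a compact subset of $\R^G$. Let $K$ be its closed convex subset where $Mh=2h$. The positive function $\gamma_y=\sum_{n\ge0}2^{-n}M^n\delta_y$ satisfies $M\gamma_y=2\gamma_y-2\delta_y$. Hence any limit point of $\gamma_y/\gamma_y(1)$ as $y\to\infty$ lies in $K$, and $K\ne\emptyset$. Let $G$ act on $K$ by
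$$
(g\cdot h)(x)=h(g^{-1}x)/h(g^{-1}).
$$
A fixed point is a homomorphism from $G$ to the positive reals. Since $G$ is torsion it is the constant $1$, which does not satisfy $Mh=2h$. \qed

Now let $G$ be finite and let $f:K\to K$ be a $G$-map. One would like to apply the Lefschetz theorem to the restriction of $f$ to $K^G$. The trouble is that $K^G$ need not be an absolute neighborhood retract (ANR); see [MW] for fixed sets in this setting. When $G$ is a $p$-group, Smith theory shows that $K^G$ is mod $p$ acyclic, but an acyclic compactum can carry a map without fixed points. Earlier work deals with this in one of two ways.

\begin{enumerate}
\item One can restrict the action. On equivariant Euclidean neighborhood retracts there is an equivariant fixed point index, and M\"obius inversion over the subgroups gives congruences among the indices on the fixed sets ([K], [U]). Equivariant Lefschetz classes can also be defined under finiteness conditions on the cohomology of the fixed sets ([HL]).

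\item One can avoid the fixed set. For a homeomorphism $S$ of prime order, the proof in [MTT] uses a local transfer formula involving the ordinary indices of the maps $S^nf$.
\end{enumerate}

We will use instead the fact that an arbitrary action on an ANR admits equivariant retractions, provided that they are allowed to depend on a point of a free $G$-complex. The index of the resulting family of maps is a stable cohomotopy class, as in Dold's fixed point transfer [Do]. Section 2 extracts a congruence from such classes and Section 3 constructs them. Section 4 supplies the counterexamples.

\section{The Burnside Ring}

Fix a finite $p$-group $P$. For a subgroup $H\subset P$, let $A(H)$ be the Burnside ring of finite $H$-sets. Each subgroup $L\subset H$ defines a ring homomorphism
$$
\phi_L:A(H)\to\Z,\qquad \phi_L(S)=|S^L|.
$$
These {\em marks}, one for each conjugacy class of subgroups, embed $A(H)$ with finite index in a product of copies of $\Z$. Let $\widehat A(H)$ be the completion of $A(H)$ at the ideal $I=\ker\phi_1$. Since $H$ is a $p$-group we have $\phi_L\equiv\phi_1\pmod p$, and hence $\phi_L(I^m)\subset p^m\Z$. The marks therefore extend to ring homomorphisms
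$$
\phi_L:\widehat A(H)\to\Z_p
$$
to the $p$-adic integers. They are compatible with restriction to subgroups, and $\phi_1$ still takes its values in $\Z$.

For a finite $H$-complex $Y$, the equivariant stable cohomotopy ring is
$$
\omega_H(Y)=\varinjlim_V\ [\,Y_+\wedge S^V,\ S^V\,]^H,
$$
where $S^V$ is the one-point compactification of the real representation $V$. Let $B_n$ be the join of $n+1$ copies of $P$. It is a free $P$-complex, connected for $n\ge1$, and $\bigcup B_n$ is contractible. For $n\geq 1$, restriction to a point defines $\deg:\omega_H(B_n)\to\Z$. We use three facts. The first two are standard (see [tD]), and the third is the Segal conjecture, proved by Carlsson [Ca].

\begin{enumerate}
\item[(A)] $\omega_H(H/L)=A(L)$, and pulling back along $H/L\to\mathrm{pt}$ is the restriction $A(H)\to A(L)$. An element of $\omega_H(Y)$ that vanishes on the $0$-skeleton is nilpotent.

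\item[(B)] $\omega_H(B_n)$ is the ordinary stable cohomotopy ring $\pi^0_s(B_n/H)$. Since the positive stable stems are finite, the kernel of $\deg$ is finite.

\item[(C)] Pulling back along $B_n\to\mathrm{pt}$ induces a ring isomorphism $\widehat A(H)\cong\varprojlim_n\omega_H(B_n)$. It commutes with restriction to subgroups and carries $\phi_1$ to $\deg$.
\end{enumerate}

Jackowski [J] and Bartsch [Ba] used the Segal conjecture to restrict the equivariant maps from highly connected free complexes to a complex without fixed points. We need a stable version of that idea which keeps track of the degree. It is essential that $Y$ does not depend on $n$.

\begin{prop}\label{segal}
Let $Y$ be a finite $P$-complex in which the size of every orbit is divisible by $p^k$, and let $d\in\Z$. Suppose that for each $n\ge1$ there are a representation $W$ of $P$ and a based $P$-map
$$
c:(B_n)_+\wedge S^W\to Y_+\wedge S^W
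$$
whose composite with the projection to $S^W$ has degree $d$. Then $p^k$ divides $d$.
\end{prop}

\pf Call a subgroup $H\subset P$ {\em large} if $p^k$ does not divide $[P:H]$. A subgroup containing a large one is large, and a large subgroup has no fixed point in $Y$.

For each large $H$, choose $e_H\in A(H)$ with $\phi_H(e_H)\ne0$ and $\phi_L(e_H)=0$ for all proper subgroups $L$ of $H$. Then $e_H$ restricts to zero in $A(L)$ for all these $L$. By (A), its image in $\omega_H(Y)$ is nilpotent. After replacing $e_H$ by a power we may assume that this image is zero. Thus $e_H$ is represented by an $H$-map $\epsilon:S^V\to S^V$ for which
\begin{equation}\label{null}
Y_+\wedge S^V\to S^V,\qquad y\wedge v\mapsto\epsilon(v),
\end{equation}
is $H$-equivariantly null-homotopic.

Let $\theta\in\omega_P(B_n)$ be the class of the composite in the statement. The product $e_H\cdot\res_H\theta$ is represented by $c\wedge\mathrm{id}_{S^V}$ followed by the suspension of (\ref{null}), so it is zero. Consequently the set
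$$
\Theta_n=\{\,\theta\in\omega_P(B_n)\ |\ \deg\theta=d,\ \ e_H\cdot\res_H\theta=0\ \mbox{ for all large } H\,\}
$$
is nonempty. It is finite by (B), and restriction maps $\Theta_{n+1}$ into $\Theta_n$, so $\varprojlim\Theta_n\neq\emptyset$. By (C) there is an $\alpha\in\widehat A(P)$ with $\phi_1(\alpha)=d$ and $e_H\cdot\res_H\alpha=0$ for all large $H$. Applying $\phi_H$, and using that $\Z_p$ has no zero divisors, we get
\begin{equation}\label{marks}
\phi_H(\alpha)=0\qquad\mbox{for all large } H.
\end{equation}

Let $\mu$ be the M\"obius function of the lattice of subgroups of $P$. In a finite $P$-set $S$, the number of points whose stabilizer is exactly $L$ is $\sum_{H\supset L}\mu(L,H)\,\phi_H(S)$. The points whose stabilizer is not large fall into orbits of size divisible by $p^k$. Hence
\begin{equation}\label{moebius}
\phi_1\ \equiv\ \sum_{L\ \mathrm{large}}\ \sum_{H\supset L}\mu(L,H)\,\phi_H\pmod{p^k}
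\end{equation}
on $A(P)$, and by continuity on $\widehat A(P)$. Every $H$ on the right is large, so (\ref{marks}) and (\ref{moebius}) give $d\equiv0\pmod{p^k}$. \qed

\section{The Index of an Equivariant Map}

Let $X$ be a metrizable ANR and let $U\subset X$ be open. A continuous map $f:U\to X$ is {\em admissible} if $f(U)$ lies in a compact subset of $X$ and $\Fix f$ is compact. Such a map has a fixed point index $\ind(f,U)\in\Z$, which is computed as follows ([GD]). Embed $X$ in a normed space and choose a retraction $r$ of an open neighborhood onto $X$. Then $\ind(f,U)$ is the Leray--Schauder degree of $\mathrm{id}-f\circ r$ on a small neighborhood of $\Fix f$, and it is independent of the embedding and of $r$. When $U=X$ it is the Lefschetz number of $f$.

Now let the finite $p$-group $P$ act on $X$. By the Arens--Eells theorem $X$ is a closed subset of a normed space $E_0$. The map $x\mapsto(g^{-1}x)_{g\in P}$ then embeds $X$ equivariantly as a closed subset of the product $E$ of $|P|$ copies of $E_0$, on which $P$ acts by linear isometries. There may be no equivariant retraction of a neighborhood onto $X$. The next lemma is our substitute.

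\begin{lemma}\label{retract}
For each $n$ there are an invariant open set $O_n\subset E$ containing $X$ and a $P$-map $R_n:B_n\times O_n\to X$ with $R_n(b,x)=x$ for all $b\in B_n$ and $x\in X$.
\end{lemma}

\pf Choose an invariant open neighborhood $O_0$ of $X$ and a retraction $r:O_0\to X$. Put $r_g=grg^{-1}$ and $R_0(g,x)=r_g(x)$. Given $R_{n-1}$, let $O_n$ be the set of $x\in O_{n-1}$ such that the segment from $x$ to $R_{n-1}(b,x)$ lies in $O_0$ for all $b\in B_{n-1}$. This set is invariant and contains $X$, and it is open because $B_{n-1}$ is compact. Write the points of $B_n=B_{n-1}*P$ as $(1-s)b+sg$, and set
$$
R_n\big((1-s)b+sg,\ x\big)=r_g\big((1-s)R_{n-1}(b,x)+sx\big).
$$
The right side is independent of $g$ when $s=0$ and of $b$ when $s=1$, so $R_n$ is well defined and continuous. It is equivariant because $r_{hg}h=hr_g$, and it equals $x$ when $x\in X$. \qed

\begin{prop}\label{pgroup}
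Let $U\subset X$ be open and invariant, and let $f:U\to X$ be an admissible $P$-map. If $p^k$ divides the size of every orbit in $\Fix f$, then $p^k$ divides $\ind(f,U)$.
\end{prop}

\pf We may assume that $Z=\Fix f$ is nonempty. We will verify the hypothesis of Proposition \ref{segal} with $d=\ind(f,U)$.

First we construct $Y$. For $z\in Z$, the union of sufficiently small open balls of equal radius about the points of $Pz$ is an invariant open subset of $E$ that maps equivariantly to $Pz$. Finitely many of these sets, belonging to $z_1,\dots,z_m$, cover $Z$. Let $\Omega$ be their union. An invariant partition of unity gives a $P$-map to the join
$$
\psi:\Omega\to Y=Pz_1*\dots*Pz_m .
$$
The stabilizer of a point of $Y$ fixes a point of some $Pz_i$, so all orbits in $Y$ have size divisible by $p^k$.

Now fix $n\geq 1$. Since $B_n\times Z$ is compact, there is a $\delta>0$ such that the closed $\delta$-neighborhood $N$ of $Z$ in $E$ lies in $\Omega\cap O_n$ and satisfies $R_n(B_n\times N)\subset U$. The $P$-map
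$$
F:B_n\times N\to X,\qquad F(b,x)=f(R_n(b,x)),
$$
takes its values in a compact invariant set $C\subset X$. If $F(b,x)=x$ then $x\in X$, and hence $x\in Z$. There is an $\varepsilon>0$ with
\begin{equation}\label{gap}
\|x-F(b,x)\|\ge2\varepsilon\qquad\mbox{for all }(b,x)\in B_n\times\partial N,
\end{equation}
since otherwise the compactness of $B_n$ and $C$ would give a solution of $F(b,x)=x$ with $x\in\partial N$.

Choose a Schauder projection, that is, a continuous map $\sigma$ from $C$ into a finite-dimensional subspace of $E$ with $\|\sigma(y)-y\|<\varepsilon$. The average $|P|^{-1}\sum g\sigma g^{-1}$ has the same properties. We may therefore assume that $\sigma$ is a $P$-map into a nonzero finite-dimensional invariant subspace $W$. Define
$$
u:B_n\times(N\cap W)\to W,\qquad u(b,x)=x-\sigma F(b,x).
$$
By (\ref{gap}), $\|u(b,x)\|\ge\varepsilon$ when $x\in\partial N$. For each $b$ the map $R_n(b,\cdot)$ is a retraction onto $X$. By the definition of the index and of the Leray--Schauder degree, the Brouwer degree of $u(b,\cdot)$ on $W\cap\operatorname{int}N$ is therefore $\ind(f,U)$.

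Let $\kappa:W\to S^W$ send $v$ to $v/(\varepsilon-\|v\|)$ if $\|v\|<\varepsilon$, and to $\infty$ otherwise. Define $c:(B_n)_+\wedge S^W\to Y_+\wedge S^W$ by
$$
c(b\wedge x)=\psi(x)\wedge\kappa(u(b,x))\qquad\mbox{for } x\in N\cap W,
$$
sending all other points to the base point. This is continuous, because $N\cap W$ is compact and $\kappa\circ u=\infty$ over its frontier in $W$. It is equivariant, and its projection to $S^W$ has degree $\ind(f,U)$. \qed

To pass to a compact Lie group $G$, choose a maximal torus $T$, with normalizer $N(T)$ and finite Weyl group $\mathcal W=N(T)/T$. Let $\mathcal W_p$ be a Sylow $p$-subgroup of $\mathcal W$, of order $p^a$, and let $N_p\subset N(T)$ be its preimage. Write $T[m]$ for the $m$-torsion subgroup of $T$. The extension class of $N_p$ in $H^2(\mathcal W_p;T)$ is killed by $p^a$, so it comes from $H^2(\mathcal W_p;T[p^a])$. Hence $N_p$ contains a finite $p$-group $P_0$ that maps onto $\mathcal W_p$. The groups
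\begin{equation}\label{Pn}
P_n=P_0\cdot T[p^n]
\end{equation}
form an increasing sequence of finite $p$-groups whose union is dense in $N_p$.

\begin{theorem}\label{index}
Let a compact Lie group $G$ act on a metrizable ANR $X$, let $U\subset X$ be open and invariant, and let $f:U\to X$ be an admissible $G$-map. Then $\ind(f,U)$ lies in the ideal of $\Z$ generated by the Euler characteristics $\chi(Gz)$, $z\in\Fix f$.
\end{theorem}

\pf It is enough to show that a prime power $p^k$ dividing all the $\chi(Gz)$ divides the index. By Proposition \ref{pgroup}, this will follow if for some $n$ all $P_n$-orbits in $\Fix f$ have size divisible by $p^k$.

By the slice theorem ([Bre], Chapter II), the compact $G$-space $\Fix f$ is covered by finitely many invariant open sets, each of which maps equivariantly to an orbit $M=Gz$ with $z\in\Fix f$. The size of a $P_n$-orbit is a multiple of the size of its image. Thus we need only show that, for one such $M$ and all large $n$, the $P_n$-orbits in $M$ have size divisible by $p^k$.

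Since the maximal tori of a stabilizer are conjugate, $M^T$ is either empty or a single $\mathcal W$-orbit. It has $\chi(M)$ points. The orbits of the Sylow subgroup $\mathcal W_p$ in $M^T$ therefore have size divisible by $p^k$, and these are also the orbits of $P_n$.

On the compact manifold $M$ the torus has only finitely many isotropy groups, and those at points of $M\setminus M^T$ have dimension less than $\dim T$. So there is a constant $\lambda>0$, independent of $n$, such that the $T[p^n]$-orbit of each such point has at least $\lambda p^n$ elements. For large $n$ the size of its $P_n$-orbit is then a power of $p$ which is at least $p^k$. \qed

\rem For finite $G$, the theorem says that the index is divisible by the greatest common divisor of the orbit sizes in $\Fix f$. The space $X$ need not be compact. For example, let a finite $p$-group act on a Banach space by arbitrary homeomorphisms. An equivariant self-map with relatively compact image has index $1$, so it has a fixed point that is also fixed by the group.

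\section{Actions Without Fixed Points}

Let $G$ be a finite group whose order is not a prime power. Oliver [O1] proved that every finite complex of Euler characteristic $1$ is the fixed set of a finite contractible $G$-CW complex. Apply this to the disjoint union of a point and a circle, and pass to an equivariantly homotopy equivalent simplicial complex. We obtain a finite contractible simplicial $G$-complex $K$ whose fixed set is disconnected.

After subdividing, we can write $K^G=A_0\sqcup A_1$, where $A_0$ and $A_1$ are nonempty subcomplexes with disjoint open stars $U_0$ and $U_1$. Pick vertices $a_j\in A_j$ and define a set-valued map from $K$ to itself by
$$
\Phi(x)=\left\{\begin{array}{ll}
\{a_1\}\quad&\mbox{if } x\in U_0,\\
\{a_0\}&\mbox{if } x\in U_1,\\
K&\mbox{otherwise.}
\end{array}\right.
$$
Its values are contractible and its graph is a compact invariant subpolyhedron of $K\times K$. Moreover,
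\begin{equation}\label{nofix}
a\notin\Phi(a)\qquad\mbox{for all } a\in K^G .
\end{equation}

We turn $\Phi$ into a homeomorphism by passing to a space of trajectories, as in Mahavier's inverse limits of set-valued maps [Ma]. To make the shift invertible, we let the trajectories run outward in both directions from a movable cut. Let $X$ be the set of pairs $(s,x)\in[-\infty,\infty]\times K^\Z$ such that
$$
x_{i+1}\in\Phi(x_i)\ \mbox{ for all } i>s,\qquad
x_{i-1}\in\Phi(x_i)\ \mbox{ for all } i<s .
$$
The group $G$ acts on the coordinates $x_i$, and it commutes with the homeomorphism
$$
\tau\big(s,(x_i)\big)=\big(s-1,(x_{i+1})\big).
$$
A point fixed by both $\tau$ and $G$ would have $s=\pm\infty$ and all $x_i$ equal to some $a\in K^G$, contrary to (\ref{nofix}). Thus $\Z\times G$ acts on $X$ without fixed points.

To identify $X$ we use Brown's theorem on inverse limits, in the manner of Barge and Martin [BM]. Let $Q$ be the Hilbert cube. The facts we need are these.

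\begin{enumerate}
\item[(D)] If $L$ is a contractible compact polyhedron, then $L\times Q\cong Q$ ([W]).
\item[(E)] A surjection of compact polyhedra with contractible point inverses is a homotopy equivalence, and its product with the identity of $Q$ is a uniform limit of homeomorphisms (the CE approximation theorem, [Ch]).
\item[(F)] If the bonding maps of an inverse sequence of compact metric spaces are uniform limits of homeomorphisms, then the inverse limit is homeomorphic to each term ([Bro]).
\end{enumerate}

\begin{lemma}\label{cube}
$X\times Q$ is homeomorphic to $Q$.
\end{lemma}

\pf For $m\ge0$, let $X_m$ be the set of $(s,x_{-m},\dots,x_m)\in[-m,m]\times K^{2m+1}$ such that
$$
x_{i+1}\in\Phi(x_i)\ \mbox{ for } s<i<m,\qquad
x_{i-1}\in\Phi(x_i)\ \mbox{ for } -m<i<s .
$$
This is a compact polyhedron, and $X_0=K$. Define $\pi_m:X_{m+1}\to X_m$ by dropping the two outer coordinates and replacing $s$ by the nearest point of $[-m,m]$. Then $X=\varprojlim X_m$.

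The fiber of $\pi_m$ over $(s,x)$ is a set of triples $(s',x_{-m-1},x_{m+1})$. There are three cases.

\begin{enumerate}
\item[(a)] If $|s|<m$, the fiber is $\{s\}\times\Phi(x_{-m})\times\Phi(x_m)$.

\item[(b)] If $s=m\ge1$, the fiber is $J\times\Phi(x_{-m})\times K$, where $J=[m,m+1]$ if $x_{m-1}\in\Phi(x_m)$ and $J=\{m\}$ otherwise. The case $s=-m$ is symmetric.

\item[(c)] If $m=0$, the fiber is
$$
\big([-1,0]\times K\times\Phi(x_0)\big)\ \cup\ \big(\{0\}\times K\times K\big)\ \cup\ \big([0,1]\times\Phi(x_0)\times K\big).
$$
Moving $s'$ to $0$ deformation retracts this onto $K\times K$.
\end{enumerate}

In each case the fiber is nonempty and contractible. By (E) every $X_m$ is contractible, so $X_m\times Q\cong Q$ by (D). The lemma now follows from (E) and (F). \qed

Letting $\Z\times G$ act trivially on the factor $Q$, we have proved the following.

\begin{prop}\label{negative}
If the order of the finite group $G$ is not a prime power, then $\Z\times G$ acts on the Hilbert cube without fixed points.
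\end{prop}

\section{The Classification}

It remains to put the two halves together. Section 3 applies to metrizable spaces, so we first need a standard reduction to that case.

\begin{prop}\label{positive}
Every finite $p$-group satisfies the equivariant Schauder theorem.
\end{prop}

\pf Suppose that a finite $p$-group $P$ acts on a compact convex set $K$, and that $f:K\to K$ is a $P$-map fixing no point of $K^P$. Let $\mathcal M=P\cup\{f\}$. For a countable set $J$ of continuous linear functionals, let $\pi_J:K\to\R^J$ be the evaluation map. By the Stone--Weierstrass theorem, each continuous real function on $K$ factors through some $\pi_J$.

By compactness there is a finite set $J_0$ such that every $x\in K$ has $\pi_{J_0}(hx)\ne\pi_{J_0}(x)$ for some $h\in\mathcal M$. Choose countable sets $J_0\subset J_1\subset\cdots$ so that $\pi_{J_n}\circ h$ factors through $\pi_{J_{n+1}}$ for all $h\in\mathcal M$, and let $J=\bigcup J_n$. The action and the map $f$ descend to $K'=\pi_J(K)$, and by the choice of $J_0$ they still have no common fixed point.

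The set $K'$ is compact, convex and metrizable, so it is an absolute retract by Dugundji's extension theorem. The index of the induced map on $K'$ is therefore $1$. But every $P$-orbit in its fixed set has size divisible by $p$, contradicting Proposition \ref{pgroup}. \qed

\begin{theorem}\label{main}
For a discrete group or a compact Lie group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ satisfies the equivariant Schauder theorem.
\item[(b)] $\Z\times G$ has the fixed-point property.
\item[(c)] For some prime $p$, either $G$ is a discrete locally finite $p$-group, or $G$ is a compact Lie group whose identity component is a torus and whose group of components is a $p$-group.
\end{enumerate}
\end{theorem}

\pf We have already noted that (a) implies (b).

Assume (b), and suppose first that $G$ is discrete. The group $\Z^2$ maps onto $\Z\times\Z/6$, so by Proposition \ref{negative} it does not have the fixed-point property. By Lemma \ref{basic}, $G$ is a torsion group, and hence is locally finite. By Lemma \ref{basic} and Proposition \ref{negative}, each finite subgroup of $G$ has prime power order. Only one prime occurs, since any two elements lie in a common finite subgroup.

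If $G$ is a compact Lie group, Proposition \ref{negative} shows that its group of components has prime power order. Oliver [O2] proved that a compact Lie group with nonabelian identity component acts smoothly on a closed disk without fixed points. So the identity component is a torus, and (c) holds.

Finally, assume (c). Then $G$ has a directed family of finite $p$-subgroups with dense union; in the Lie case, take the groups (\ref{Pn}). Let $f$ be a $G$-map of a compact convex set $K$. As $P$ runs through this family, the compact sets $\Fix f\cap K^P$ are nonempty by Proposition \ref{positive}, and so have the finite intersection property. A point of their intersection is fixed by $f$ and by a dense subgroup of $G$, and hence by $G$. \qed

The theorem also decides the fixed-point property for many groups that are not products.

\begin{cor}
Let $\Gamma$ be a locally nilpotent group with an element of infinite order, and let $\Gamma_0$ be its torsion subgroup. Then $\Gamma$ has the fixed-point property if and only if $\Gamma_0$ is a $p$-group for some prime $p$ and $\Gamma/\Gamma_0$ is locally cyclic.
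\end{cor}

\pf By Lemma \ref{basic} we may assume that $\Gamma$ is finitely generated and infinite. Then $\Gamma_0$ is finite and $\Gamma/\Gamma_0$ is torsion-free and nilpotent.

If $\Gamma$ has the fixed-point property, then $\Gamma/\Gamma_0$ does not contain $\Z^2$, so it is infinite cyclic. Thus $\Gamma=\Gamma_0\rtimes\langle t\rangle$. A power of $t$ centralizes $\Gamma_0$, so $\Gamma$ contains $\Z\times\Gamma_0$, and $\Gamma_0$ is a $p$-group by Theorem \ref{main}.

Conversely, let $\Gamma=\Gamma_0\rtimes\langle t\rangle$ be nilpotent, with $\Gamma_0$ a finite $p$-group. Conjugation by $t$ acts trivially on the factors of a normal series of $\Gamma_0$, so its order is a power $q$ of $p$. Then $t^q$ is central and $P=\Gamma/\langle t^q\rangle$ is a finite $p$-group. The two projections embed $\Gamma$ in $(\Gamma/\Gamma_0)\times P\cong\Z\times P$, which has the fixed-point property. \qed

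\rem\label{open} Let $G$ be finite. Every semidirect product $G\rtimes\Z$ contains $\Z\times G$, so it can have the fixed-point property only if $G$ is a $p$-group. When $G$ is a $p$-group and the semidirect product is not nilpotent, our results do not decide the question. The smallest such case is $\Z/3\rtimes\Z$, with the generator of $\Z$ acting by inversion.

\begin{thebibliography}{MTT}

\bibitem[Ba]{Ba} T. Bartsch, {\em On the existence of Borsuk--Ulam theorems}, Topology 31 (1992), 533--543.

\bibitem[BM]{BM} M. Barge and J. Martin, {\em The construction of global attractors}, Proc. Amer. Math. Soc. 110 (1990), 523--525.

\bibitem[Bre]{Bre} G. Bredon, {\em Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Bro]{Bro} M. Brown, {\em Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem[Ca]{Ca} G. Carlsson, {\em Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984), 189--224.

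\bibitem[Ch]{Ch} T. A. Chapman, {\em Lectures on Hilbert Cube Manifolds}, CBMS Regional Conference Series 28, Amer. Math. Soc., 1976.

\bibitem[tD]{tD} T. tom Dieck, {\em Transformation Groups}, de Gruyter, 1987.

\bibitem[Do]{Do} A. Dold, {\em The fixed point transfer of fibre-preserving maps}, Math. Z. 148 (1976), 215--244.

\bibitem[GD]{GD} A. Granas and J. Dugundji, {\em Fixed Point Theory}, Springer, 2003.

\bibitem[Gr]{Gr} R. I. Grigorchuk, {\em On Tychonoff groups}, in Geometry and Cohomology in Group Theory, London Math. Soc. Lecture Notes 252, 1998.

\bibitem[HL]{HL} H. Honkasalo and E. Laitinen, {\em Equivariant Lefschetz classes in Alexander--Spanier cohomology}, Osaka J. Math. 33 (1996), 793--804.

\bibitem[J]{J} S. Jackowski, {\em A fixed-point theorem for $p$-group actions}, Proc. Amer. Math. Soc. 102 (1988), 205--208.

\bibitem[K]{K} K. Komiya, {\em Fixed point indices of equivariant maps and M\"obius inversions}, Invent. Math. 91 (1988), 129--135.

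\bibitem[Ma]{Ma} W. S. Mahavier, {\em Inverse limits with subsets of $[0,1]\times[0,1]$}, Topology Appl. 141 (2004), 225--231.

\bibitem[MTT]{MTT} N. Monod, O. Tamuz and L. Teryoshin, {\em Groups with the fixed-point property}, arXiv:2610.18070.

\bibitem[MW]{MW} J. van Mill and J. E. West, {\em Fixed-point sets of semifree group actions on infinite-dimensional compact convex sets and their manifolds}, arXiv:2610.09561.

\bibitem[O1]{O1} R. Oliver, {\em Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975), 155--177.

\bibitem[O2]{O2} R. Oliver, {\em Smooth compact Lie group actions on disks}, Math. Z. 149 (1976), 79--96.

\bibitem[U]{U} H. Ulrich, {\em Fixed Point Theory of Parametrized Equivariant Maps}, Lecture Notes in Math. 1343, Springer, 1988.

\bibitem[W]{W} J. E. West, {\em Infinite products which are Hilbert cubes}, Trans. Amer. Math. Soc. 150 (1970), 1--25.

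\end{thebibliography}

\end{document}
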